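\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}

\title{Sharp Ising freezing times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations and a random-walk heuristic suggest that the zero-temperature Ising
ferromagnet on an $L\times L$ torus takes a time of order $L^2\ln L$ to freeze into
a two-stripe state. We prove this law for the ``wedding cake'' initial condition,
and for an open family of macroscopic shapes around it, and we find the prefactor:
the freezing time is $L^2\ln L/(2\pi^2)$, with fluctuations of order at most $L^2$.
For gently curved walls we show that $\ln L$ is replaced by the logarithm of the
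wall's amplitude. We also prove an upper bound of order $L^2\ln L$ for walls with
macroscopic overhangs and droplets. All results concern the unmodified Glauber
dynamics.
\end{abstract}

\section{Introduction}

Domain walls in the quenched 2D Ising ferromagnet move by curvature, so the natural
relaxation time of a system of size $L$ is $L^2$~\cite{Bray}. At zero temperature
this picture is rigorous for droplets, whose lifetime is of order
$L^2$~\cite{CSS,CMST}. For a convex droplet the limiting motion is known, and the
lifetime is asymptotically half the area~\cite{LST}.

Walls that wind around a torus cannot shrink away. In simulations, about a third of
quenches end in a frozen state with two straight walls~\cite{Spirin1,Spirin2}, a
fraction that matches a crossing probability of critical
percolation~\cite{Barros,Olejarz}.

Denholm and Hourahine~\cite{DH} observed that these states take longer than $L^2$ to
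freeze. Their data gave an effective exponent near $2.14$, both from random initial
conditions and from a synthetic ``wedding cake'', and they proposed that the true
form is $L^2\ln L$. They supported this with a heuristic in which the tiers of the
cake vanish independently, one after another. Denholm and Redner had used a similar
argument for the Potts model~\cite{DR}. We know of no proof of the law and no
determination of its prefactor. Scaling limits such as that of~\cite{LST} do not
give it, since they locate a wall only to within $o(L)$, whereas freezing requires
the last microscopic step to disappear. The closest rigorous analogue we know is the
cutoff of Erignoux and Massouli\'e~\cite{EM} for exclusion particles falling into
immobile traps on a ring.

In this work we prove the law and make it sharp. Our main result is that the
freezing time $T$ of the wedding cake satisfies
\begin{equation}\label{main}
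\E\left|T-\frac{L^2\ln L}{2\pi^2}\right|\le CL^2 .
\end{equation}
We define the model in Sec.~\ref{sec:model}, state the results in
Sec.~\ref{sec:overview} and prove them in Sec.~\ref{sec:proofs}.

\section{Zero-temperature Ising model}\label{sec:model}

Spins point up or down on the $L\times L$ torus, with $L\ge8$. A spin flips at rate
$1$ if three or four of its neighbours disagree with it, at rate $1/2$ if exactly
two do, and never otherwise. This is the dynamics of~\cite{DH}, in the same unit of
time. The number of misaligned bonds, or \emph{wall length}, never increases. The
\emph{freezing time} $T$ is the first time at which no spin can flip.

Call a row \emph{locked} if all its spins agree and an adjacent row is identical to
it. Locked rows never change. We consider initial conditions with locked rows of
both signs. A pair of each sign cuts the torus into two \emph{strips}, which evolve
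independently, and $T$ is the larger of their freezing times. We therefore study one
strip $\Z_L\times\{1,\dots,H\}$, with $H\le L$, up spins at heights $y\le0$ and down
spins at heights $y>H$. Its wall length $\ell\ge L$ includes the bonds to these
boundary rows.

In column $x$, let $n(x)$ be the number of up spins in the strip, $n^+(x)$ the
height of the highest up spin, and $n^-(x)+1$ the height of the lowest down spin.
Then $n^-\le n\le n^+$. We define two envelopes,
\[
m^+(x)=\max\{n^+(x),n^+(x+1)\},\qquad m^-(x)=\min\{n^-(x),n^-(x+1)\},
\]
and three measures of the shape of the wall,
\[
A=\max\{1,\ \max n^+-\min n^-\},\quad
B=\frac1L\Big|\sum_x n(x)e^{2\pi ix/L}\Big|,\quad
D=\sum_x\big(m^+(x)-m^-(x)\big).
\]
Here $A$ is the amplitude of the wall, $B\le A$ measures its first harmonic, and $D$
is the area between its envelopes. If there are no overhangs or droplets, that is if
$n^-=n^+$, then $D=\ell-L$. The dynamics does not preserve this property, because a
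spike of width one can break in the middle.

We write
\[
\lambda=1-\cos(2\pi/L),\qquad\text{so that}\qquad
\lambda\le\frac{2\pi^2}{L^2},\qquad \frac1\lambda=\frac{L^2}{2\pi^2}+O(1).
\]
The letter $C$ denotes a constant that may change from line to line. It is absolute
unless stated otherwise. For a real number $z$ we write $(z)_+=\max\{z,0\}$.

\section{Overview of timescales}\label{sec:overview}

In the following statements $n$, $A$, $B$, $D$ and $\ell$ refer to the initial
condition of a strip.

\subsection{Synthetic initial conditions}

A \emph{cake} is a function $c:\Z_L\to\Z$ with $c(-x)=c(x)$ that is non-increasing
for $0\le x\le L/2$ and has $\max c-\min c\le L$.

\begin{theorem}\label{t:cake}
For all $\beta,\kappa>0$ there are $\delta,C>0$ such that the following holds for
every $L$. Suppose that $D\le\kappa L$, and that some cake $c$ satisfies
\[
\sum_x c(x)\cos(2\pi x/L)\ge\beta L^2,\qquad \sum_x|n(x)-c(x)|\le\delta L^2 .
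\]
Then Eqn.~\eqref{main} holds.
\end{theorem}

The wedding cake of~\cite{DH} is a centred stack of tiers of widths
$L,L-2,L-4,\dots$ on top of a stripe. It has $D\le L$, and up to an additive
constant $n(x)=L/2-|x|+O(1)$. The cosine sum is $L^2/\pi^2+O(L)$, so
Theorem~\ref{t:cake} applies for large $L$.

The theorem also describes the survival probability $S(t)=\Prob(T>t)$. With
$t_L=L^2\ln L/(2\pi^2)$, Markov's inequality gives $S(t_L-rL^2)\ge1-C/r$ and
$S(t_L+rL^2)\le C/r$. The logarithm thus sets the position of the drop in $S(t)$,
while the width of the drop is $O(L^2)$.

\subsection{General initial conditions}

\begin{theorem}\label{t:amp}
For every initial condition:
\begin{itemize}
\item[(a)] $\E\,(T-\lambda^{-1}\ln A)_+\le CL^2+2LD$;
\item[(b)] if $B>0$ then, for all $t\ge0$,
\[
\Prob(T\le t)\le C\left[\frac{A^2}{LB}+\Big(1+\frac DL\Big)\frac{Ae^{\lambda t}}{B^2}\right].
\]
\end{itemize}
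\end{theorem}

Since $A\le L$, part (a) shows that no wall with $D=O(L)$ outlasts the wedding cake
by more than $O(L^2)$ on average. In particular, Eqn.~\eqref{main} holds for the
whole torus when one strip satisfies Theorem~\ref{t:cake} and the other has
$D=O(L)$.

The two parts match for a gently curved wall. If $D=O(L)$, $A=o(L)$ and $B/A$ is
bounded below, then
\[
T=\frac{L^2}{2\pi^2}\ln A+O(L^2)\quad\text{in probability}.
\]
No symmetry is needed here. For example, a sinusoidal wall of amplitude $L^\theta$,
with $0<\theta<1$ and wavelength $L$, has the prefactor $\theta/(2\pi^2)$.

Macroscopic overhangs or droplets make $D$ of order $L^2$. For these we obtain the
order of magnitude of the upper bound.

\begin{theorem}\label{t:any}
If $\ell\le(3-\varepsilon)L$ with $0<\varepsilon\le2$, then
$\E T\le C\varepsilon^{-1}L^2\ln L$.
\end{theorem}

On the torus this covers every configuration with locked rows of both signs and
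total wall length at most $(4-\varepsilon)L$. The value $4L$ is the wall length of a
four-stripe state.

\section{Anomalous timescale}\label{sec:proofs}

The proofs have three ingredients: (i) a coupling that traps the Ising wall between
two height functions; (ii) drift identities for these functions, which combine into
a quantity that decays at the rate given by the heat equation; (iii) control of the
slowest Fourier mode until it has shrunk to the lattice scale.

\subsection{Reduction to height functions}

The \emph{height process} is the following Markov chain on functions
$h:\Z_L\to\Z$. For each site $x$ and each neighbour $x'=x\pm1$ with
$h(x')\ne h(x)$, the value $h(x)$ moves one unit towards $h(x')$ at rate $1/2$. Its
gradients form a zero-range process with two annihilating species. This chain was
studied by Spohn~\cite{Spohn}, and comparison with it is an idea we take
from~\cite{LST}.

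The maximum of $h$ cannot increase and its minimum cannot decrease. Each bond with
unequal heights allows one upward and one downward move, so $\sum_xh(x)$ is a
martingale. We write $\tau$ for the time at which $h$ becomes constant.

\begin{lemma}\label{l:trap}
Let $g^+$ and $g^-$ be height processes started from the initial envelopes $m^+$ and
$m^-$. They have a Markovian coupling with the Ising dynamics under which, at all
times,
\[
g^-\le m^-\le n\le m^+\le g^+ .
\]
The gap $\Gamma_t=\sum_x(g^+_t(x)-g^-_t(x))$ is a bounded non-negative martingale
with $\Gamma_0=D$.
\end{lemma}

\begin{proof}
Write $g=g^+$, suppose $m^+\le g$, and consider a site $x$ with $m^+(x)=g(x)$. The
order can be broken there by a flip that raises $m^+(x)$ or by a move that lowers
$g(x)$. We pair each such event with an event of the other process.

A flip that raises $m^+(x)$ occurs at $(x,y)$ or $(x+1,y)$ with $y>m^+(x)$. Take the
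first case; the second is its mirror image. The spins at $(x,y+1)$ and $(x+1,y)$ are
down, so those at $(x,y-1)$ and $(x-1,y)$ must both be up. The flip therefore has
rate $1/2$, with $y=m^+(x)+1$ and $m^+(x-1)\ge y$. It raises $m^+(x)$ by one and
changes no other value of $m^+$. Since $g(x-1)\ge y>g(x)$, we can pair it with the
move of $g(x)$ towards $g(x-1)$. Different flips are paired with different moves.

Next suppose that $g(x)$ can move down towards $g(x+1)$. Then $m^+(x+1)<m^+(x)$,
which forces $n^+(x+1)<n^+(x)=m^+(x)$. The highest up spin of column $x$ has down
spins above it and to its right, so it flips at rate at least $1/2$, and its flip
lowers $m^+(x)$. We assign the move to this spin. In the same way, a move of $g(x)$
down towards $g(x-1)$ is assigned to the highest up spin of column $x+1$, which has
down spins above it and to its left. A spin receives at most two moves. If it
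receives two, it has three down neighbours and flips at rate $1$. Every such move
can therefore be made together with a flip of its assigned spin.

All remaining rates act independently, and they preserve the order. The construction
for $g^-$ is symmetric, and at each flip we choose the accompanying moves of $g^+$
and $g^-$ independently.
\end{proof}

The two height processes need not flatten at the same level, so we also need a crude
estimate for the rows left between them.

\begin{lemma}\label{l:rows}
If $k$ rows are unlocked, then all rows become locked in mean time at most $2kL^2$.
\end{lemma}

\begin{proof}
It suffices to lock the highest unlocked row in mean time at most $2L^2$. By
symmetry, assume that the locked row above it points down. Let the row contain $j$
up spins and $\nu$ misaligned horizontal bonds. A down spin with $i$ misaligned
horizontal bonds flips at rate at most $i/2$, and an up spin at rate at least $i/2$.
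The rates $r_\pm$ of $j\to j\pm1$ therefore satisfy $r_+\le\nu/2\le r_-$.

While the row is unlocked, $r_-\ge1/2$. Indeed, either $0<j<L$ and $\nu\ge2$, or
$j=L$ and some spin of the row has down spins both above and below it. The function
$j(2L-j)$ takes values in $[0,L^2]$ and has drift
\[
(r_+-r_-)(2L-2j)-(r_++r_-)\le-\tfrac12 .
\]
Optional stopping gives the claim.
\end{proof}

Let $\tau^\pm$ be the flattening times of $g^\pm$. At time
$\max\{\tau^+,\tau^-\}$ at most $\Gamma/L$ rows are unlocked, and $\E\Gamma=D$.
Hence, for every $t$,
\begin{equation}\label{up}
\E(T-t)_+\le\E(\tau^+-t)_++\E(\tau^--t)_++2LD .
\end{equation}
Lemma~\ref{l:rows} also shows that every row of a frozen state is locked, so $n$ is
then constant. For $f(x)=\cos(2\pi x/L-\varphi)$, with any phase $\varphi$, put
$F(h)=\sum_xf(x)h(x)$. This vanishes on constants, so
\begin{equation}\label{low}
T\le t\quad\Longrightarrow\quad |F(g^+_t)|\le\Gamma_t .
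\end{equation}

\subsection{Drift identities}

Let $\G$ be the generator of the height process. We write
$\nabla h(x)=h(x+1)-h(x)$ and $\Delta h(x)=\nabla h(x)-\nabla h(x-1)$, and set
\[
\xi=\operatorname{sgn}\nabla h,\qquad q=\nabla h-\xi,\qquad
K=\sum_x|\xi(x)|,\qquad Q=\sum_x|q(x)| .
\]
The total jump rate is $K$, and $K+Q$ is the total variation of $h$. The range
$R=\max h-\min h$ is non-increasing, and from now on we assume $R\le L$. The drift
of the height is
\begin{equation}\label{drift}
\G h(x)=\tfrac12\big(\xi(x)-\xi(x-1)\big)
=\tfrac12\Delta h(x)-\tfrac12\big(q(x)-q(x-1)\big).
\end{equation}
This is the heat equation, with a correction from steps of height two or more.

Let $u$ be $h$ minus its spatial mean. Let $G$ be the inverse of $-\frac12\Delta$ on
functions of mean zero, extended by zero on constants. We use three measures of
roughness, the last being the usual $H^{-1}$ norm squared:
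\[
W=\sum_xu(x)^2,\qquad \Psi=\sum_{\{x,x'\}}|h(x)-h(x')|,\qquad
\Phi=\langle u,Gu\rangle .
\]
The sum in $\Psi$ runs over unordered pairs of sites. With $w=W/L$, we have the
elementary bounds
\begin{equation}\label{elem}
\begin{gathered}
\tfrac L2\|u\|_1\le\Psi\le L\|u\|_1,\qquad W\le R\|u\|_1,\qquad
\|u\|_1\le L\sqrt w\le\tfrac12LR,\\
K+Q\ge2R,\qquad \lambda\Phi\le W,\qquad \Psi\le L^2w .
\end{gathered}
\end{equation}
The last holds because the heights are integers and
$\sum_{\{x,x'\}}(h(x)-h(x'))^2=LW$.

\begin{lemma}\label{l:drift}
We have
\[
\G W=-Q-\frac KL,\qquad \G\Psi\le-K,\qquad
\G\Phi\le-2W+\frac L6K+\frac{LR}2Q .
\]
\end{lemma}

\begin{proof}
Consider a bond with heights $h_1<h_2$. Its two moves contribute
$\frac12[(2h_1+1)+(1-2h_2)]=1-(h_2-h_1)$ to $\G\sum h^2$. Thus $\G\sum h^2=-Q$. Also
$\G(\sum h)^2=K$, and the first identity follows.

Let $i$ sites have height at most $h_1$, and $j$ sites have height at least $h_2$.
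The two moves change $\Psi$ by $2i-L-1$ and $2j-L-1$. Since $i+j\le L$, the bond
contributes at most $-1$ to $\G\Psi$.

The diagonal entries of $G$ equal
$L^{-1}\sum_{k=1}^{L-1}(1-\cos(2\pi k/L))^{-1}=(L^2-1)/(6L)$. By Eqn.~\eqref{drift}
and summation by parts,
\[
\G\Phi=-2W+\langle\nabla Gu,q\rangle+\frac{L^2-1}{6L}K .
\]
The periodic function $\nabla Gu$ has mean zero and increments $-2u$. Its modulus is
therefore at most $\|u\|_1\le LR/2$.
\end{proof}

The two positive terms in $\G\Phi$ can be cancelled by the drifts of $\Psi$ and $W$.
Define
\[
Y=\frac\lambda L\Big(\Phi+\frac L6\Psi+\frac L2RW\Big).
\]
Since $R$ never increases, $\G(RW)\le R\,\G W\le-RQ$. Lemma~\ref{l:drift} and
Eqn.~\eqref{elem} then give
\begin{equation}\label{Y}
\G Y\le-2\lambda w,\qquad
Y\le\Big(1+\frac{\pi^2R}L\Big)w+\frac{\pi^2}3\min\{w,\sqrt w\}\le15w .
\end{equation}
It follows that $w\ge(1-\pi^2R/L)Y-\frac{\pi^2}3\sqrt Y$. This is trivial if
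$w\ge Y$, and otherwise we replace $w$ by $Y$ in the two correction terms. Hence
\begin{equation}\label{key}
\G Y\le-2\lambda\Big(1-\frac{\pi^2R}L\Big)Y+\frac{2\pi^2}3\lambda\sqrt Y .
\end{equation}
So $Y$ decays at the rate $2\lambda$ once the wall is shallow, and until $Y$ is of
order one.

\subsection{Decay of the amplitude}

We measure the total effect of the term $R/L$ in Eqn.~\eqref{key} by
\[
\rho_t=\frac{\pi^2\lambda}L\int_0^tR_s\,ds .
\]

\begin{lemma}\label{l:decay}
Let $a=\sqrt{w_0}$. Then:
\begin{itemize}
\item[(i)] $\E\rho_\infty\le Ca/L\le C$;
\item[(ii)] $\E[e^{-2\rho_t}(Y_t+w_t)]\le C(a^2e^{-2\lambda t}+1)$ for all $t\ge0$;
\item[(iii)] $\E(\tau-\lambda^{-1}\ln A)_+\le CL^2$ for every number
$A\ge\max\{a,1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\G(\Psi+W)\le-(K+Q)\le-2R$. Hence
$\E\int_0^\infty R_s\,ds\le(\Psi_0+W_0)/2\le L^2a$.

(ii) Let $y(t)=\E[e^{-2\rho_t}Y_t]$. Eqn.~\eqref{key} and the Cauchy--Schwarz
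inequality give $y'\le-2\lambda y+\frac{2\pi^2}3\lambda\sqrt y$. Therefore
$\sqrt{y(t)}\le\sqrt{15}\,ae^{-\lambda t}+\pi^2/3$.

The process $w$ is a supermartingale, which proves the bound on $w_t$ for
$t\le1/\lambda$. For larger $t$ put $t'=t-1/\lambda$, and let $\mathcal F_{t'}$
denote the history up to $t'$. By Eqn.~\eqref{Y},
\[
\E[w_t\mid\mathcal F_{t'}]\le\lambda\int_{t'}^t\E[w_s\mid\mathcal F_{t'}]\,ds
\le\tfrac12Y_{t'} .
\]
As $\rho$ is non-decreasing, $\E[e^{-2\rho_t}w_t]\le y(t')/2$.

(iii) We first prove a rough bound. Until time $\tau$ we have $K\ge2$, so
$\E\tau\le\Psi_0/2\le3Y_0/\lambda$. Eqn.~\eqref{Y} gives
$\G Y\le-\frac2{15}\lambda Y$, so $\E Y\le1$ at time $8\lambda^{-1}\ln(1+Y_0)$. By
the Markov property,
\[
\E\tau\le\lambda^{-1}\big(8\ln(1+Y_0)+3\big).
\]
Now apply this to the state at time $t=\lambda^{-1}\ln A$. By (i), (ii) and Jensen's
inequality,
\[
\E\ln(1+Y_t)\le2\E\rho_\infty+\ln\big(1+\E[e^{-2\rho_t}Y_t]\big)\le C .\qedhere
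\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:amp}(a)]
Both envelopes have range at most $A$, so both have $a\le A$. Insert
Lemma~\ref{l:decay}(iii) into Eqn.~\eqref{up}.
\end{proof}

\subsection{Persistence of the slowest mode}

For lower bounds we follow the slowest Fourier mode, as in Wilson's
method~\cite{Wilson}. Here the mode is only an approximate eigenfunction. Since
$\Delta f=-2\lambda f$ and $|\nabla f|\le2\pi/L$, Eqn.~\eqref{drift} gives
\begin{equation}\label{mode}
\G F=-\tfrac12\langle\xi,\nabla f\rangle,\qquad
|\G F+\lambda F|=\tfrac12|\langle q,\nabla f\rangle|\le\frac\pi LQ .
\end{equation}

\begin{lemma}\label{l:mode}
Let $a=\sqrt{w_0}$ and suppose that $b=F_0/L>0$. Then, for all $t\ge0$,
\[
\Prob\Big(F_t\le\tfrac12e^{-\lambda t}F_0\Big)
\le C\Big(\frac{a^2}{Lb}+\frac{ae^{\lambda t}}{b^2}\Big).
\]
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $b\le a$. We may assume
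$ae^{\lambda t}\le b^2$, and then $1\le e^{\lambda t}\le a$. Let $\zeta$ be the
first time at which $\rho$ reaches $1$. By Lemma~\ref{l:decay}(i),
$\Prob(\zeta<\infty)\le Ca/L\le Ca^2/(Lb)$.

By Lemma~\ref{l:drift}, from any state the expected future integrals of $Q$ and $K$
are at most $W=Lw$ and $\Psi\le L^2\sqrt w$ respectively. By
Lemma~\ref{l:decay}(ii),
\[
\E[w_{j/\lambda};\ \zeta>j/\lambda]\le C(a^2e^{-2j}+1),\qquad j=0,1,2,\dots
\]
Summing over the intervals $[j/\lambda,(j+1)/\lambda]$ with $j\le\lambda t$, we
obtain
\begin{align*}
\E\int_0^{t\wedge\zeta}e^{\lambda s}Q_s\,ds
&\le CL(a^2+e^{\lambda t})\le CLa^2,\\
\E\int_0^{t\wedge\zeta}e^{2\lambda s}K_s\,ds
&\le CL^2(ae^{\lambda t}+e^{2\lambda t})\le CL^2ae^{\lambda t}.
\end{align*}
Stopped at $\zeta$, the process $e^{\lambda t}F_t-F_0$ is a drift term plus a
martingale. By Eqn.~\eqref{mode} and the first line, the drift term has mean modulus
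at most $Ca^2$. The jumps of $F$ have size at most one and total rate $K$, so by the
second line the martingale has variance at most $CL^2ae^{\lambda t}$. The
inequalities of Markov and Chebyshev bound the probability that either term has
modulus at least $F_0/4=Lb/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:amp}(b)]
If $D>LB/2$ the bound is trivial, because $A\ge B$. Otherwise choose the phase so
that $F(n)=LB$. The process $g^+$ then starts with $b\ge B/2$ and $a\le A$. By
Eqn.~\eqref{low}, $T\le t$ implies that $F(g^+_t)\le\frac12e^{-\lambda t}F(g^+_0)$
or that $\Gamma_t\ge\frac14LBe^{-\lambda t}$. Lemma~\ref{l:mode} bounds the first
probability. The second is at most
$4De^{\lambda t}/(LB)\le4(D/L)Ae^{\lambda t}/B^2$.
\end{proof}

\subsection{Synthetic initial condition}

For a macroscopic wall, $a$ and $b$ are of order $L$ and Lemma~\ref{l:mode} says
nothing. We must show that the slowest mode survives the early, nonlinear stage. In
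this subsection $f(x)=\cos(2\pi x/L)$.

\begin{lemma}\label{l:conc}
Let $|\psi|\le1$ and $U_t(h)=\E[\langle\psi,h_t\rangle\mid h_0=h]$. Then
$|U_t(h)-U_t(h')|\le\|h-h'\|_1$ for all $h,h'$. If $R_0\le L$, then
$\operatorname{Var}\langle\psi,h_t\rangle\le L^3$ for all $t$.
\end{lemma}

\begin{proof}
Suppose $h\le h'$. Where the two agree, $h$ moves up no faster than $h'$ and moves
down no slower, so the order can be preserved by a coupling. The area between them
is a martingale, which gives the first claim in this case. The general case follows
by changing one site at a time.

The martingale $s\mapsto U_{t-s}(h_s)$ therefore has jumps of size at most one, at
total rate $K$. Its variance is at most
$\E\int_0^\infty K_s\,ds\le\Psi_0\le L^3$.
\end{proof}

\begin{lemma}\label{l:cake}
If $h_0$ is a cake, then $\E F_t\ge F_0e^{-\lambda t}-CL^{15/8}$ whenever the
right-hand side is positive.
\end{lemma}

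\begin{proof}
Each level set $I_k=\{x:h(x)\ge k\}$ of a cake is an arc of $\Z_L$. A move adds or
removes a site at an end of one level set, so this remains true at all times. In
particular the total variation is $2R\le2L$.

\emph{The profile stays nearly symmetric.} Let
\[
\alpha=\sum_x|h(x)-h(-x)|=\sum_k|I_k\mathbin\triangle(-I_k)| .
\]
The function $\E h_t$ is even, so $\alpha_t\le2\|h_t-\E h_t\|_1$. Divide $\Z_L$ into
blocks with lengths of order $L^{3/4}$. By Lemma~\ref{l:conc}, the sum of
$h_t-\E h_t$ over each block has mean modulus at most $L^{3/2}$. The total variation
of $h_t-\E h_t$ is at most $4L$, so replacing this function by its block averages
costs at most $CL^{7/4}$ in $\|\cdot\|_1$. Hence $\E\alpha_t\le CL^{7/4}$.

\emph{Near symmetry bounds the drift.} Put $\gamma=L^{-1/8}$. We claim that
\begin{equation}\label{sym}
\G F\ge-\lambda(F)_+-C\Big(\gamma+\frac\alpha{\gamma L^2}\Big).
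\end{equation}
Consider the levels $\min h<k\le\max h$, of which there are at most $L$. The arc
$I_k$ has two boundary bonds, and every bond with $\xi\ne0$ bounds at least one such
arc. Let $d_k$ be the sum of $\xi\nabla f$ over the two boundary bonds. Then
\[
d_k=-\sum_{x\in I_k}\Delta f(x)=2\lambda\sum_{x\in I_k}f(x),\qquad
\sum_kd_k=2\lambda F .
\]
We sort the levels into three classes.

A level is \emph{thin} if $I_k$ or its complement has at most $\gamma L$ sites.
Because the arcs are nested, thin levels have at most $2(\gamma L+1)$ boundary bonds
in all. Each has $|d_k|\le2\lambda\gamma L$.

A level is \emph{skew} if it is not thin and
$|I_k\mathbin\triangle(-I_k)|\ge\gamma L$. There are at most $\alpha/(\gamma L)$
skew levels, and each has $|d_k|\le4\pi/L$.

The other levels are \emph{centred}. For such a level, the midpoints of the two
boundary bonds cut the circle into two open arcs. Each of these contains one of the
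points $0$ and $L/2$. Otherwise $I_k$ or its complement would be disjoint from its
own reflection, giving $|I_k\mathbin\triangle(-I_k)|>2\gamma L$. By nesting, either
all centred $I_k$ surround $0$ or all surround $L/2$. In the first case
$\xi\nabla f>0$ on all their boundary bonds, and in the second case
$\xi\nabla f<0$. In both cases the sum of $\xi\nabla f$ over these bonds, each
counted once, is at most $(\sum_{k\ \mathrm{centred}}d_k)_+$.

The thin and skew levels contribute at most $C(\gamma+\alpha/(\gamma L^2))$ in
modulus, both to $\langle\xi,\nabla f\rangle$ and to $\sum_kd_k$. Together with
Eqn.~\eqref{mode}, this proves Eqn.~\eqref{sym}.

\emph{Taking expectations.} Let $y(t)=\E F_t$. Lemma~\ref{l:conc} gives
$\E(F_t)_+\le(y)_++L^{3/2}$. Therefore $y'\ge-\lambda(y)_+-CL^{-1/8}$, and
comparison with the corresponding differential equation proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cake}]
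Theorem~\ref{t:amp}(a) bounds $\E(T-\lambda^{-1}\ln L)_+$. It remains to show that
$\E(\lambda^{-1}\ln L-T)_+\le CL^2$. By Lemma~\ref{l:rows} we may assume that $L$ is
large in terms of $\beta$ and $\kappa$. All height observables below refer to $g^+$.

For $\lambda t\le\ln L$, put $J_t=\max\{1,\sqrt{w_t}\,e^{\lambda t}/L\}$. Then
$\ln J_t\le\rho_\infty+\frac12\ln(1+e^{-2\rho_t}w_te^{2\lambda t}/L^2)$, so
Lemma~\ref{l:decay} and Jensen's inequality give
\begin{equation}\label{J}
\E\ln J_t\le C .
\end{equation}
In particular there is an absolute constant $J_*$ with $\Prob(J_t\le J_*)\ge9/10$.

\emph{Leaving the nonlinear stage.} Let $t_0=s/\lambda$ and
$\delta=\beta e^{-s}/8$, with $s$ chosen below. We have
$\|g^+_0-c\|_1\le\delta L^2+D\le2\delta L^2$. Lemmas~\ref{l:conc} and~\ref{l:cake}
give $\E F_{t_0}\ge\frac34\beta e^{-s}L^2-CL^{15/8}$, with variance at most $L^3$.
With probability at least $9/10-o(1)$, the state at time $t_0$ therefore has
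\[
F/L\ge\tfrac12\beta e^{-s}L,\qquad \sqrt w\le J_*e^{-s}L .
\]
From such a state, apply Lemma~\ref{l:mode} up to time $t_1=(\ln L)/(4\lambda)$. It
gives $F_{t_1}>\frac14\beta L^{7/4}$, except with probability at most
\[
C\big(J_*^2e^{-s}/\beta+J_*L^{-3/4}/\beta^2\big).
\]
Fix $s=s(\beta)$ so that the first term is at most $1/10$. Then
$F_{t_1}>\frac14\beta L^{7/4}$ with probability at least $1/2$.

From here on, constants may depend on $\beta$ and $\kappa$. Since
$\operatorname{Var}F_{t_1}\le L^3$, Chebyshev's inequality gives first
$\E F_{t_1}\ge\frac14\beta L^{7/4}-2L^{3/2}$ and then
\begin{equation}\label{t1}
\Prob\big(F_{t_1}<\tfrac18\beta L^{7/4}\big)\le CL^{-1/2}.
\end{equation}

\emph{Reaching the lattice scale.} Let $t=\lambda^{-1}(\ln L-r)$ with
$0\le r\le\frac34\ln L$, and write $J=J_{t_1}$. Outside the event in
Eqn.~\eqref{t1}, the state at time $t_1$ has $F/L\ge\beta L^{3/4}/8$ and
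$\sqrt w\le JL^{3/4}$. Lemma~\ref{l:mode} then gives $F_t>\beta Le^r/16$, except
with conditional probability at most $C(J^2L^{-1/4}+Je^{-r})$. Also
$\Prob(\Gamma_t\ge\beta Le^r/16)\le Ce^{-r}$. By Eqn.~\eqref{low},
\[
\Prob(T\le t)\le CL^{-1/2}+Ce^{-r}+\E\min\{1,CJ^2L^{-1/4}\}+\E\min\{1,CJe^{-r}\}.
\]
By Eqn.~\eqref{J}, $\Prob(J>L^{1/16})\le C/\ln L$, so the third term is at most
$C/\ln L$. The integral of the fourth term over $r\ge0$ is at most $C+\E\ln J$.
Thus the integral of $\Prob(T\le t)$ over $0\le r\le\frac34\ln L$ is bounded. This
probability is non-increasing in $r$, so its integral over $0\le r\le\ln L$ is
bounded too. That integral equals $\lambda\,\E(\lambda^{-1}\ln L-T)_+$.
\end{proof}

\subsection{Overhangs and droplets}

A short wall must be free of overhangs in a positive fraction of the columns. We use
these columns to pull the two envelopes together.

\begin{proof}[Proof of Theorem~\ref{t:any}]
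Let column $x$ contain $k(x)$ misaligned vertical bonds, which is an odd number. Let
$V(x)$ count the misaligned bonds between columns $x$ and $x+1$. Then
\[
\ell=\sum_x\big[\tfrac12(k(x)+k(x+1))+V(x)\big].
\]
Call $x$ \emph{good} if $k(x)=k(x+1)=1$. A good $x$ contributes at least $1$ to this
sum and has $m^+(x)-m^-(x)=V(x)$. Any other $x$ contributes at least $3$: either
both values of $k$ are at least $3$, or just one is and then $V(x)\ge1$. Since
$\ell$ never increases, at most $(1-\varepsilon/2)L$ sites fail to be good at any
time.

For the height process, Eqn.~\eqref{elem} gives
$\frac L2\|u\|_1\le\Psi+W\le2L\|u\|_1\le L^2R$. Combined with
$\G(\Psi+W)\le-2R$, this yields
\[
\E\|u_t\|_1\le4e^{-2t/L^2}\|u_0\|_1 .
\]

Let $P$ be the sum of the $\|\cdot\|_1$ distances of $m^+$ and $m^-$ from their
respective spatial means, and let $M$ be the same quantity for $g^+$ and $g^-$. Run
the coupling of Lemma~\ref{l:trap} until $t=2L^2$. Then $\E M_t\le P_0/8$ and
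$\E\Gamma_t=D_0$. On the sites that are not good we bound $m^+-m^-$ by $g^+-g^-$,
and obtain
\[
D_t\le3L+(1-\varepsilon/2)\Gamma_t+M_t .
\]
Moreover $\|g^+-m^+\|_1+\|m^--g^-\|_1=\Gamma_t-D_t$, so
$P_t\le M_t+2(\Gamma_t-D_t)$. The quantity $Z=P+4D$ therefore satisfies
\[
\E Z_t\le3\E M_t+(4-\varepsilon)D_0+6L\le(1-\varepsilon/4)Z_0+6L .
\]
This inequality involves only the Ising configuration, so it can be iterated.
Initially $Z\le5L^2$. After $\lceil4\varepsilon^{-1}\ln L\rceil$ periods of length
$2L^2$ we have $\E D\le CL/\varepsilon$. Theorem~\ref{t:amp}(a), applied at that
time, completes the proof.
\end{proof}

\section{Discussion \& Conclusion}

We proved that the wedding cake freezes at time $L^2\ln L/(2\pi^2)+O(L^2)$, and that
no wall with $D=O(L)$ is slower beyond this precision. The mechanism is collective.
The slowest Fourier mode of the wall decays as $e^{-2\pi^2t/L^2}$, and the wall
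cannot freeze until this mode has fallen from its initial amplitude to the lattice
spacing. This accounts for both the logarithm and the prefactor. It also shows that
the relative spread of the freezing time is $O(1/\ln L)$, a decrease slow enough to
be easily missed in simulations.

Our results have three limits. At macroscopic amplitude, the lower bound requires a
shape close to a symmetric cake. With macroscopic overhangs, we obtained the order
of the upper bound but not its prefactor. Finally, we proved nothing about the early
stage of a quench from infinite temperature, so the law proposed in~\cite{DH} for
random initial conditions remains open.

Our theorems do apply, by the Markov property, from any stopping time at which a
quench meets their hypotheses. We therefore conjecture that the two-stripe freezing
time from random initial conditions is also asymptotic to $L^2\ln L/(2\pi^2)$. A
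proof would require control of the shape of the two winding walls at times of order
$L^2$.

\end{document}
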